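\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title[The ternary divisor function in shorter intervals]{The variance of the ternary divisor function\\ in shorter intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an unconditional asymptotic formula for the variance of sums of $d_3(n)$ over the intervals $(x,x+x^{2/3}/L]$, $X\le x\le 2X$, for $2\le L\le X^{2/15-\eps}$. Lester proved this for $L\le X^{1/12-\eps}$, and for $L\le X^{1/6-\eps}$ on the Lindel\"of hypothesis. We obtain the asymptotic lower bound unconditionally in all of the latter range. We also lower the exponent in the error term of Tong's mean square formula from $14/9$ to $23/15$.
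\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d_k(n)$ be the $n$th coefficient of the Dirichlet series $\zeta^k(s)$, and put
\[
\Delta_k(x)=\sum_{n\le x}d_k(n)-\operatorname*{Res}_{s=1}\Big(\zeta^k(s)\frac{x^s}{s}\Big).
\]
The variance of $\Delta_2(x+h)-\Delta_2(x)$ was determined by Jutila \cite{Ju} and Ivi\'c \cite{Iv}. For general $k$ there is a conjecture of Keating, Rodgers, Roditty-Gershon and Rudnick \cite{KRRR}, which Bettin and Conrey \cite{BC} have related to the shifted moment conjectures for $\zeta(s)$.

Lester \cite{Le} obtained an asymptotic formula for every $k\ge3$ and $h=x^{1-1/k}/L$ with $2\le L\le X^{1/(k(k-1))-\eps}$, assuming the Lindel\"of hypothesis. For $k=3$ his formula concerns
\[
\mathcal V(X,L)=\frac1X\int_X^{2X}\Big(\Delta_3\Big(x+\frac{x^{2/3}}{L}\Big)-\Delta_3(x)\Big)^2\,dx,
\]
and the conditional range is $L\le X^{1/6-\eps}$. Without any hypothesis he reached $L\le X^{1/12-\eps}$. We know of no later extension of this range in the literature.\footnote{An announced proof of the Riemann hypothesis is mentioned in \cite{Pi}. We have not seen such a proof, and we treat the Lindel\"of hypothesis as open.}

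In this article we replace $1/12$ by $2/15$. Like Lester, we treat the low frequencies of $\Delta_3$ by a Voronoi formula and the high frequencies by Plancherel's theorem. We localize in $x$ before applying Plancherel's theorem, so that the sixth moment of $\zeta(s)$ is replaced by that of short partial sums. These are then controlled by a large value estimate, which is proved by averaging over clusters of Farey fractions.

Let
\[
a_3=\prod_p\Big(1-\frac1p\Big)^4\Big(1+\frac4p+\frac1{p^2}\Big)
\quad\text{and}\quad
C_3=\frac{2^{5/3}-1}{5/3}\cdot\frac{3^8}{8!}\cdot a_3 .
\]

\begin{theorem}\label{main}
Fix $\eps>0$. For $2\le L\le X^{2/15-\eps}$ we have
\[
\mathcal V(X,L)=C_3\frac{X^{2/3}}{L}(\log L)^8+O\Big(\frac{X^{2/3}}{L}(\log L)^7\Big).
\]
\end{theorem}

The admissible length of the intervals thus drops from $X^{7/12+\eps}$ to $X^{8/15+\eps}$. Theorem \ref{main} follows from a result that is uniform in $L$ and includes all the lower order terms. Write
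\[
\mathcal M(X,L)=\frac{2(2^{5/3}-1)}{5\pi^2}X^{2/3}\sum_{n=1}^\infty\frac{d_3(n)^2}{n^{4/3}}\sin^2\Big(\frac{\pi n^{1/3}}{L}\Big).
\]

\begin{theorem}\label{uniform}
For every $\eps>0$ there is $c_\eps>0$ such that, for all $X\ge2$ and $L\ge2$,
\begin{equation}\label{twosided}
-c_\eps X^{1/2+\eps}\le \mathcal V(X,L)-\mathcal M(X,L)\le c_\eps X^{8/15+\eps}.
\end{equation}
Moreover, there is a polynomial $\mathcal Q$ of degree $8$ with leading coefficient $C_3$ such that
\begin{equation}\label{series}
\mathcal M(X,L)=\frac{X^{2/3}}{L}\big(\mathcal Q(\log L)+O(L^{-1/4})\big).
\end{equation}
\end{theorem}

\noindent\textbf{Remark.} The first inequality in \eqref{twosided} gives the lower bound in Lester's formula throughout the range $L\le X^{1/6-\eps}$. We have not been able to prove the matching upper bound for $X^{2/15}\le L\le X^{1/6-\eps}$. The obstruction is described after Proposition \ref{large}.

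Throughout, $e(z)=e^{2\pi iz}$, and $X$ and $T$ may be assumed large. The value of $\eps$ may change from line to line. Implied constants may depend on $\eps$, on a small auxiliary parameter $\eta>0$, and on a large exponent $A$. We write $\zeta(s)=\chi(s)\zeta(1-s)$ and $\widetilde w(z)=\int_0^\infty w(y)y^{z-1}dy$.

\section{Main propositions}

We begin by splitting $\Delta_3$ into a short Voronoi sum and a remainder. The remainder is small in mean square, and the bounds for its primitive make it nearly orthogonal to the Voronoi sum. Put $\rho(z)=\exp(-4\pi^2z^{2/3}/X)$ and
\[
P(x)=\frac{x^{1/3}}{\pi\sqrt3}\sum_{n=1}^\infty\frac{d_3(n)}{n^{2/3}}\rho(nx)\cos\big(6\pi(nx)^{1/3}\big).
\]
For $x\asymp X$ the terms with $n>X^{1/2+\eps}$ are negligible, and $P(x)\ll X^{1/2+\eps}$.

\begin{proposition}\label{split}
On $[X,3X]$ we can write $\Delta_3=\Delta^\flat+\Delta^\sharp$, where $\Delta^\flat$ is smooth and $\Delta^\sharp$ has a primitive $\Xi$, in such a way that
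\begin{gather}
\Delta^\flat(x)=P(x)+O(X^\eps),\qquad \int_X^{3X}\Delta^\sharp(x)^2\,dx\ll X^{23/15+\eps},\label{split1}\\
\Xi(x)\ll X^{1+\eps},\quad \int_X^{3X}|\Xi|^2\ll X^{5/2+\eps},\quad \int_X^{3X}|(\Delta^\flat)'|^2\ll X^{1/2+\eps}.\label{split2}
\end{gather}
\end{proposition}

The exponent $23/15$ comes from a mean value estimate for zeta sums. Fix a smooth $\omega:\mathbb R\to[0,1]$ supported in $[\frac12,2]$ with $\sum_{j\ge0}\omega(y/2^j)=1$ for $y\ge1$, and let
\[
Z_B(t)=\sum_n\omega(n/B)\,n^{-1/2-it}.
\]

\begin{proposition}\label{mean}
If $1\le B_1,B_2,B_3\le T^{1/2}$ and $|v_1|,|v_2|,|v_3|\le T^{1/4}$, then
\[
\int_{T^{1/2}}^{T}\prod_{j=1}^3|Z_{B_j}(t+v_j)|^2\,dt\ll T^\eps\big(T+T^{3/5}(B_1B_2B_3)^{7/15}\big).
\]
\end{proposition}

This rests in turn on an estimate valid for arbitrary coefficients.

\begin{proposition}\label{large}
Let $B^2\le T\le B^3$ and
\[
D(t)=B^{-1/2}\sum_{B/2\le m\le2B}b_mm^{-it},\qquad |b_m|\le2 .
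\]
Suppose that $|D(t)|\ge V>0$ on a $1$-separated set $W\subset[0,2T]$ with $R$ elements. Then
\[
R\ll T^\eps\Big(\frac{T}{V^{6}}+\frac{TB}{V^{10}}+\frac{T^{2/3}B^{4/3}}{V^{20/3}}+\frac{T^{1/4}B^2}{V^{5}}\Big).
\]
\end{proposition}

For comparison, take $B=T^{5/13}$ and $V=T^{1/13}$. The mean value theorem and the theorem of Guth and Maynard \cite{GM} both allow $R=T^{9/13}$, which would stop our argument at $L=X^{1/8}$. Proposition \ref{large} gives $R\ll T^{2/3+\eps}$ here. The recent estimates of de Faveri and Pandey \cite{dFP} concern larger values, near $T^{1/8}$. The case that limits Theorem \ref{main} is $B=T^{3/8}$, $V=T^{1/16}$, $R=T^{3/4}$. To reach $L=X^{1/6-\eps}$ our proof would need $(TB_1B_2B_3)^{1/2}$ as the second term in Proposition \ref{mean}.

Proposition \ref{split} also sharpens the mean square formula of Tong \cite{To}. His error term $O(X^{14/9+\eps})$ is the one recorded in the recent survey \cite{Zh}.

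\begin{theorem}\label{tong}
We have
\[
\int_1^X\Delta_3(x)^2\,dx=\frac{X^{5/3}}{10\pi^2}\sum_{n=1}^\infty\frac{d_3(n)^2}{n^{4/3}}+O(X^{23/15+\eps}).
\]
\end{theorem}

We prove the propositions in reverse order, and start with two lemmas in the setting of Proposition \ref{large}. Put $\widehat W(z)=\sum_{t\in W}z^{it}$. We use the following standard forms of the mean value theorem (see \cite{MV} and \cite[Chapter 9]{IK}). If the real numbers $\lambda_j$ lie in an interval of length $O(1)$ and are $\gg1/T$ apart, then
\begin{equation}\label{mvt}
\sum_{t\in W}\Big|\sum_j\gamma_je^{-it\lambda_j}\Big|^2\ll T\sum_j|\gamma_j|^2,
\qquad \sum_j|\widehat W(e^{\lambda_j})|^2\ll TR .
\end{equation}
The second inequality follows from the first by duality. Also $\int_1^C|\widehat W(z)|^2dz\ll_C R$.

Let $\mathcal N=[B/32,16B]\cap\mathbb Z$. For $0\le\beta<1$ let $\Lambda(\beta)$ be the least number such that
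\begin{equation}\label{Lambda}
\sum_{n\in\mathcal N}\Big|\sum_{t\in W}\xi_t(n+\beta)^{it}\Big|^2\le\Lambda(\beta)\sum_{t\in W}|\xi_t|^2
\end{equation}
for all complex $\xi_t$. As in \cite{GM}, we exploit the square-root cancellation of $\widehat W$ on average over a real variable.

\begin{lemma}\label{lemLambda}
We have $\int_0^1\Lambda(\beta)^2\,d\beta\ll R^2+B^2R$.
\end{lemma}

\begin{proof}
The number $\Lambda(\beta)$ is the norm of the matrix with entries $\widehat W(\frac{n+\beta}{n'+\beta})$, $n,n'\in\mathcal N$. Its diagonal entries equal $R$. Bounding the rest by its Hilbert--Schmidt norm gives
\[
\int_0^1\Lambda(\beta)^2d\beta\ll R^2+\sum_{1\le h\le16B}\int_{B/32}^{17B}\Big|\widehat W\Big(1+\frac hy\Big)\Big|^2dy .
\]
Substitute $z=h/y$, so that $|dy|\ll B^2h^{-1}|dz|$. For a given $z$ only $h\asymp Bz$ occur, and the sum of $1/h$ over these is $O(1)$. The sum of integrals is therefore $\ll B^2\int_0^{512}|\widehat W(1+z)|^2dz\ll B^2R$.
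\end{proof}

Next put $H=B^3/T\ge1$ and $\delta=1/\lceil200T/B\rceil$. Then $\delta\asymp B/T$ and $4\delta B^2\le H$. For $0\le\beta<1$ define the cluster
\[
\mathcal C(\beta)=\Big\{(a,m)\in\mathbb Z^2:\tfrac B2\le m\le2B,\ \beta\le\frac am<\beta+\delta,\ \gcd(a,m)\le H^{1/2}\Big\},
\]
and let
\[
\Psi(\beta)=\sum_{(a,m),(a',m')\in\mathcal C(\beta)}|\widehat W(m/m')| .
\]

\begin{lemma}\label{lemPsi}
We have $\int_0^1\Psi(\beta)^2\,d\beta\ll T^\eps H^2(R^2+RB^4/T)$.
\end{lemma}

\begin{proof}
A pair with $\gcd(a,m)=\ell$ corresponds to a reduced fraction with denominator at most $2B/\ell$. So $\mathcal C(\beta)$ contains at most $1+H/\ell^2\le2H/\ell^2$ such pairs, and $|\mathcal C(\beta)|\ll H$. For each such pair at most $4\ell$ pairs $(a',m')$ satisfy $a'/m'=a/m$. The terms of $\Psi(\beta)$ with equal fractions thus contribute $\ll RH\log T$.

Let $\sum'$ run over the remaining terms, which satisfy
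\begin{equation}\label{det}
0<|am'-a'm|\le H .
\end{equation}
By Cauchy--Schwarz,
\begin{equation}\label{wcs}
\Big({\sum}'|\widehat W(m/m')|\Big)^2\le{\sum}'\gcd(m,m')\cdot{\sum}'\frac{|\widehat W(m/m')|^2}{\gcd(m,m')} .
\end{equation}

To bound the first factor, fix $(a,m)$ and a factorization $m=\ell m_1$. We count the $(a',m')$ with $m'=\ell m_2$. Here $1\le m_2\le4m_1$ and $0<|am_2-a'm_1|\le H/\ell$. Put $g=\gcd(a,m_1)$. The integer $am_2-a'm_1$ takes at most $2H/(\ell g)$ values. Each value fixes $m_2$ modulo $m_1/g$, which leaves at most $4g$ choices. The count is therefore $\ll H/\ell$. Multiplying by $\ell$ and summing over $\ell\mid m$ and $(a,m)$, we find that the first factor is $\ll T^\eps H^2$.

We integrate the second factor over $\beta$. Fix $m,m'$ with $\gcd(m,m')=\ell$. By \eqref{det}, $am'-a'm$ takes at most $2H/\ell$ values, and each fixes $a\in[0,2m)$ modulo $m/\ell$. So there are $O(H)$ pairs $(a,a')$. Each occurs for a set of $\beta$ of measure at most $\delta$. The integral is thus
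\[
\ll\delta H\sum_{m,m'}\frac{|\widehat W(m/m')|^2}{\gcd(m,m')}\ll\delta H\sum_{r/r'}|\widehat W(r/r')|^2,
\]
where $r/r'$ runs over reduced fractions in $[\frac14,4]$ with $r'\le2B$. These are $\gg B^{-2}\ge1/T$ apart. By \eqref{mvt} the last expression is $\ll\delta HTR\ll RB^4/T$, and the lemma follows from \eqref{wcs}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
We may assume $R\ge1$. We first apply the duality argument of Hal\'asz and Montgomery to $D^2$. Write $D(t)^2=B^{-1}\sum_ua_uu^{-it}$, where $B^2/4\le u\le4B^2$ and $a_u\ll T^\eps$. Fix a smooth $\varphi$ with $1_{[1/4,4]}\le\varphi\le1_{[1/8,8]}$. With $c_t=D(t)^2/|D(t)|^2$, put
\[
f(u)=\sum_{t\in W}c_tu^{it},\qquad E=\sum_u\varphi\Big(\frac u{B^2}\Big)|f(u)|^2,
\]
and $Y(t)=\sum_u\varphi(u/B^2)f(u)u^{-it}$. Then
\[
RV^2\le\sum_{t\in W}\overline{c_t}D(t)^2=B^{-1}\sum_ua_u\overline{f(u)}\ll T^\eps E^{1/2},
\]
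and $\sum_{t\in W}\overline{c_t}Y(t)=E$. Hence
\begin{equation}\label{lower}
E\gg T^{-\eps}R^2V^4,\qquad \sum_{t\in W}|Y(t)\overline{D(t)}|^2\ge\frac{V^2E^2}{R}.
\end{equation}
To bound the last sum from above, write
\[
Y(t)\overline{D(t)}=B^{-1/2}\sum_{u,m}\varphi\Big(\frac u{B^2}\Big)f(u)\overline{b_m}\Big(\frac um\Big)^{-it}=\Sigma_1(t)+\Sigma_2(t),
\]
where $\Sigma_1$ contains the terms with $\gcd(u,m)>H^{1/2}$. All the fractions $u/m$ lie in $[B/16,16B]$.

In $\Sigma_1$ write $u=\ell p$ and $m=\ell q$ with $p,q$ coprime. Since $q\le2B/H^{1/2}$, the numbers $\log(p/q)$ are $\gg H/B^3=1/T$ apart. For a given $p/q$ there are at most $2B/q$ values of $\ell$. By \eqref{mvt}, Cauchy--Schwarz and the divisor bound,
\begin{equation}\label{S1}
\sum_{t\in W}|\Sigma_1(t)|^2\ll\frac TB\sum_{\ell,p}\varphi\Big(\frac{\ell p}{B^2}\Big)|f(\ell p)|^2\sum_{B/(2\ell)\le q\le2B/\ell}\frac Bq\ll T^{1+\eps}E .
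\end{equation}

To treat $\Sigma_2$, fix $\beta_0\in[0,\delta)$ and let $\beta$ run over $(\beta_0+\delta\mathbb Z)\cap[0,1)$. As $1/\delta$ is an integer, the intervals $[n+\beta,n+\beta+\delta)$ with $n\in\mathcal N$ are disjoint, and they cover $[B/16,16B]$. So we may sum over $n$, $\beta$ and $(a,m)\in\mathcal C(\beta)$, with $u=nm+a$. Then $u/m=n+\beta+\theta\delta$, where $\theta=(a/m-\beta)/\delta\in[0,1)$ does not depend on $n$.

We now separate the variables. By Mellin inversion there is a function $\Phi$ with $\int|\Phi|\ll1$ such that
\[
\varphi\Big(\frac u{B^2}\Big)f(u)=\int_{-T}^T\Phi(v)\sum_{t'\in W}c_{t'}m^{i(t'+v)}\Big(\frac um\Big)^{i(t'+v)}dv+O(T^{-10}).
\]
For $|\tau|\le3T$ the binomial theorem gives
\[
\Big(\frac um\Big)^{i\tau}=(n+\beta)^{i\tau}\sum_{r\ge0}2^{-r}p_r(\tau)\Big(\frac{6T\delta}{n+\beta}\Big)^r\theta^r,\qquad p_r(\tau)=\binom{i\tau}{r}(3T)^{-r}.
\]
Here $|p_r(\tau)|\le1$ and $6T\delta\le n+\beta$. Using this with $\tau=-t$ and with $\tau=t'+v$, we get
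\[
\Sigma_2(t)=B^{-1/2}\int_{-T}^T\Phi(v)\sum_{r,r'\ge0}\frac{p_r(-t)}{2^{r+r'}}\sum_{n,\beta}\frac{\gamma(n,\beta)}{(n+\beta)^{it}}\,dv+O(T^{-5}).
\]
The coefficients $\gamma(n,\beta)$ depend on $v,r,r'$ but not on $t$. They satisfy
\[
|\gamma(n,\beta)|\le\Big|\sum_{t'\in W}\xi_{t'}(\beta)(n+\beta)^{it'}\Big|,
\]
where
\[
\xi_{t'}(\beta)=c_{t'}p_{r'}(t'+v)\sum_{(a,m)\in\mathcal C(\beta)}\overline{b_m}\,\theta^{r+r'}m^{i(t'+v)} .
\]
Discarding the factor $c_{t'}p_{r'}(t'+v)$ and opening the square shows that $\sum_{t'}|\xi_{t'}(\beta)|^2\le4\Psi(\beta)$. So by \eqref{Lambda},
\[
\sum_{n\in\mathcal N}|\gamma(n,\beta)|^2\le4\Lambda(\beta)\Psi(\beta).
\]
The numbers $\log(n+\beta)$ are $\gg\delta/B\gg1/T$ apart. Minkowski's inequality and \eqref{mvt} therefore give
\[
\sum_{t\in W}|\Sigma_2(t)|^2\ll1+\frac TB\sum_\beta\Lambda(\beta)\Psi(\beta).
\]
The left side does not depend on $\beta_0$. Averaging over $\beta_0$ replaces $\sum_\beta$ by $\delta^{-1}\int_0^1d\beta$. We then apply Cauchy--Schwarz and Lemmas \ref{lemLambda} and \ref{lemPsi}. Since $T^2H/B^2=TB$ and $B^2T^{-1/2}\le B$, the result is
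\begin{equation}\label{S2}
\begin{split}
\sum_{t\in W}|\Sigma_2(t)|^2&\ll T^{1+\eps}B\,(R+BR^{1/2})(R+B^2T^{-1/2}R^{1/2})\\
&\ll T^{1+\eps}B\,(R^2+BR^{3/2}+B^3T^{-1/2}R).
\end{split}
\end{equation}

Compare \eqref{lower} with \eqref{S1} and \eqref{S2}. If the bound \eqref{S1} is the larger, then $V^2E\ll T^{1+\eps}R$, so $RV^6\ll T^{1+\eps}$. Otherwise
\[
R^3V^{10}\ll T^{1+\eps}B\,(R^2+BR^{3/2}+B^3T^{-1/2}R),
\]
which gives the other three terms in the proposition.
\end{proof}

For Proposition \ref{mean} we need three published results. Heath-Brown \cite{HB} proved that
\begin{equation}\label{twelfth}
\int_0^T|\zeta(\tfrac12+it)|^{12}dt\ll T^{2+\eps}.
\end{equation}
Watt \cite{Wa} proved that, for $1\le N\le T$,
\begin{equation}\label{watt}
\int_0^T|\zeta(\tfrac12+it)|^4\Big|\sum_{n\le N}a_nn^{it}\Big|^2dt\ll T^{1+\eps}N\Big(1+\frac{N^2}{T^{1/2}}\Big)\max_n|a_n|^2 .
\end{equation}
Guth and Maynard \cite[Theorem 1.1]{GM} proved that if $|a_n|\le1$ and $|\sum_{N\le n\le2N}a_nn^{it}|\ge V_0$ at $R$ points of $[0,T]$ that are $1$-separated, then
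\begin{equation}\label{gm}
R\ll T^\eps\big(N^2V_0^{-2}+N^{18/5}V_0^{-4}+TN^{12/5}V_0^{-4}\big).
\end{equation}

We pass from $Z_B$ to $\zeta$ by the formula
\begin{equation}\label{mellin}
Z_B(t)=\frac1{2\pi i}\int_{(1)}\widetilde\omega(z)B^z\zeta(\tfrac12+it+z)\,dz .
\end{equation}
Suppose $B\le T^{1/2}$ and $\frac12T^{1/2}\le t\le2T$. Move the contour to $\Rea z=0$ and use the rapid decay of $\widetilde\omega$. For fixed $p\ge1$, H\"older's inequality gives
\begin{equation}\label{ZtoZeta}
|Z_B(t)|^p\ll1+\int_{|v|\le T^{1/4}}|\zeta(\tfrac12+it+iv)|^p\frac{dv}{1+v^2}.
\end{equation}

\begin{lemma}\label{sixth}
For $1\le B\le T^{1/2}$ we have
\[
\int_{T^{1/2}/2}^{2T}|Z_B(t)|^6dt\ll T^\eps(T+T^{3/5}B^{7/5}).
\]
\end{lemma}

\begin{proof}
The mean value theorem gives the bound $T^\eps(T+B^3)$, which suffices for $B\le T^{3/8}$. Let $T^{3/8}\le B\le T^{1/2}$. By a dyadic decomposition it is enough to bound $RV^6$, where $|Z_B|\ge V\ge1$ at $R$ points of the range of integration that are $1$-separated. We omit factors $T^\eps$ in this proof.

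From \eqref{mvt} applied to $Z_B^2$, and from \eqref{twelfth} and \eqref{ZtoZeta}, we have
\[
RV^4\ll T,\qquad RV^{12}\ll T^2 .
\]
Split $Z_B^2$ into four dyadic blocks and apply \eqref{gm} with $N\asymp B^2$ and $V_0\asymp T^{-\eps}BV^2$. One of three cases must hold. If $RV^4\ll B^2$, then
\[
RV^6=(RV^4)^{3/4}(RV^{12})^{1/4}\ll T^{1/2}B^{3/2}.
\]
If $RV^8\ll B^{16/5}$, then $RV^6=(RV^4\cdot RV^8)^{1/2}\ll T^{1/2}B^{8/5}$. In the remaining case $RV^8\ll TB^{4/5}$, and we apply Proposition \ref{large}. Either $RV^6\ll T$, or one of the following holds:
\begin{align*}
RV^{10}&\ll TB, & RV^6&=(RV^4)^{2/3}(RV^{10})^{1/3}\ll TB^{1/3};\\
RV^{20/3}&\ll T^{2/3}B^{4/3}, & RV^6&=(RV^4)^{1/4}(RV^{20/3})^{3/4}\ll T^{3/4}B;\\
RV^5&\ll T^{1/4}B^2, & RV^6&=(RV^5)^{2/3}(RV^8)^{1/3}\ll T^{1/2}B^{8/5}.
\end{align*}
Each of these bounds for $RV^6$ is at most $T^{3/5}B^{7/5}$ at $B=T^{3/8}$ and at $B=T^{1/2}$, and hence in between.
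\end{proof}

\begin{proof}[Proof of Proposition \ref{mean}]
Let $N=B_1B_2B_3$, and let $B_1$ be the smallest of the $B_j$. If $N\le T^{9/8}$, then $N\le T^{3/5}N^{7/15}$, and the mean value theorem suffices. If $B_1\ge T^{2/7}$, then $T\le T^{3/5}B_j^{7/5}$ for each $j$, and the claim follows from H\"older's inequality and Lemma \ref{sixth}.

Suppose finally that $N>T^{9/8}$ and $B_1<T^{2/7}$. Use $|Z_{B_2}Z_{B_3}|^2\le|Z_{B_2}|^4+|Z_{B_3}|^4$ and \eqref{ZtoZeta}. Then apply \eqref{watt}, absorbing all shifts into the coefficients of $Z_{B_1}$. The integral is
\[
\ll T^{1+\eps}(1+B_1^2T^{-1/2})\ll T^{15/14+\eps},
\]
and $T^{15/14}\le T^{9/8}\le T^{3/5}N^{7/15}$.
\end{proof}

We turn to Proposition \ref{split}. Fix a smooth real $w$ supported in $[\frac14,16]$ and equal to $1$ on $[\frac12,8]$. Define the Stieltjes integrals
\[
\Delta_w(x)=\int_0^xw(y/X)\,d\Delta_3(y),\qquad F(t)=\int_0^\infty w(y/X)y^{-1/2-it}\,d\Delta_3(y).
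\]

\begin{lemma}\label{lemF}
For $U\ge1$,
\[
\mathcal I(U):=\int_{-U}^U|F(t)|^2dt\ll X^\eps\Big(U+\min\Big(\frac{U^3}{X},\ \frac{U^2}{X^{7/15}},\ X\Big)\Big).
\]
\end{lemma}

\begin{proof}
By Mellin inversion and a shift of contour past the pole of $\zeta^3$,
\[
F(t)=\frac1{2\pi}\int\widetilde w(iv)X^{iv}\zeta^3(\tfrac12+it+iv)\,dv\ll1+|t| .
\]
So $|t|\le X^\eta$ contributes $O(X^{3\eta})$. For $|t|\ge X^\eta$, repeated integration by parts in the smooth part of $d\Delta_3$ gives
\[
F(t)=\sum_nd_3(n)w(n/X)n^{-1/2-it}+O(1/|t|).
\]
The mean value theorem now yields $\mathcal I(U)\ll X^\eps(U+X)$, which settles the case $U\ge X$. It remains to prove the other two bounds for $\int_U^{2U}|F|^2$ with $X^\eta\le U\le X$.

Let $T=U^{1+\eta}$. By the partition of unity, the sum over $n$ equals
\begin{equation}\label{dyadic}
\sum_{X_1X_2X_3\asymp X}\frac1{2\pi}\int_{|v|\le T^{1/4}}\widetilde w(iv)X^{iv}\prod_{j=1}^3Z_{X_j}(t+v)\,dv+O(1),
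\end{equation}
where the $X_j\ge1$ are powers of $2$. We claim that for $U/2\le t\le3U$ and $1\le Y\ll X$,
\begin{equation}\label{reflect}
|Z_Y(t)|\ll\sum_{B\le T/Y}\int_{|v|\le T^{1/4}}|Z_B(t+v)|\frac{dv}{1+v^2}+X^{-10},
\end{equation}
where $B\ge1$ runs over powers of $2$.

To see this, put $s=\frac12+it$ and move the contour in \eqref{mellin} to $\Rea z=-1$. The residue is $\ll Y^{1/2}U^{-A}$. On the new line,
\[
\zeta(s+z)=\chi(s+z)\sum_B\sum_n\omega(n/B)n^{s+z-1}.
\]
For $B\le T/Y$ we move back to $z=iv$, where $|\chi(s+z)|=1$ and the inner sum is $\overline{Z_B(t+v)}$. For $B>T/Y$ we move to $\Rea z=-A$, where $\chi(s+z)\ll(U+|z|)^A$. Such a term is $\ll B^{1/2}(U/(BY))^A$, and these sum to $O(T^{1/2}U^{-\eta A})$. Taking $A$ large proves \eqref{reflect}.

Apply \eqref{reflect} to each factor in \eqref{dyadic} with $X_j>T^{1/2}$, and put $B_j=X_j$ for the others. In every case $B_j\le\min(T^{1/2},T/X_j)$, so $B_1B_2B_3\ll T^3/X$. By Cauchy--Schwarz, $\int_U^{2U}|F|^2$ is at most $O(U)$ plus $O(X^\eps)$ times the supremum of integrals of the type in Proposition \ref{mean}, with these $B_j$. Such an integral is $\ll T^\eps(T+T^3/X)$ by the mean value theorem. It is also $\ll T^\eps(T+T^2X^{-7/15})$ by Proposition \ref{mean}. The lemma follows on taking $\eta$ small.
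\end{proof}

For a function $f$ on $(0,\infty)$ define the smoothing
\[
f^*(x)=\frac{\sqrt X}{2\sqrt\pi}\int_{\mathbb R}f(xe^v)e^{-Xv^2/4}\,dv .
\]
It sends $x^s$ to $e^{s^2/X}x^s$. The next lemma is a smoothed form of Voronoi's formula.

\begin{lemma}\label{voronoi}
For $X\le x\le3X$ we have $\Delta_3^*(x)=P(x)+O(X^\eps)$.
\end{lemma}

\begin{proof}
We have $\Delta_3^*(x)=\frac1{2\pi i}\int_{(1/2)}\zeta^3(s)x^se^{s^2/X}\frac{ds}{s}$. Moving to $\Rea s=-1$ and using the functional equation gives
\[
\Delta_3^*(x)=\zeta(0)^3+\sum_n\frac{d_3(n)}{n}J(nx),\qquad J(z)=\frac1{2\pi i}\int_{(-1)}\chi^3(s)z^se^{s^2/X}\frac{ds}s .
\]
Since $J(z)\ll X^{9/4}/z$, the terms with $n>X^2$ contribute $O(1)$.

For the other terms we move to $\Rea s=\eta$. No pole is crossed, as $\chi(0)=0$. On this line, Stirling's formula applied to $\chi(s)=2(2\pi)^{s-1}\Gamma(1-s)\sin(\pi s/2)$ gives, for a constant $c$,
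\[
\frac{\chi^3(s)}{s}=K(s)\Big(1+\frac cs\Big)+O\big((1+|s|)^{-3/2}\big),
\]
where
\[
K(s)=\frac{\sqrt3}{\pi}(6\pi)^{3s-1}\Gamma(1-3s)\sin\frac{3\pi s}2 .
\]
Let $\kappa_1(z)=\sin(6\pi z^{1/3})/(2\sqrt3\pi^2)$ and
\[
\kappa(z)=z\kappa_1'(z)=\frac{z^{1/3}}{\pi\sqrt3}\cos(6\pi z^{1/3}).
\]
For $0<\Rea s<\frac13$ we have $\int_0^\infty\kappa_1(z)z^{-s-1}dz=K(s)/s$. Hence
\[
J(z)=\kappa^*(z)+c\kappa_1^*(z)+O(z^\eta)=\kappa^*(z)+O(z^\eta).
\]

Put $\xi=2\pi z^{1/3}$. If $\xi\le X^{1/2+\eta}$, we use
\[
e^{v/3}\exp(3i\xi e^{v/3})=e^{3i\xi+i\xi v}\big(1+O(|v|+\xi v^2)\big)\qquad(|v|\le1)
\]
to get $\kappa^*(z)=\kappa(z)\rho(z)+O(X^{2\eta})$. If $X^{1/2+\eta}<\xi\ll X$, the same formula holds, because $\kappa(z)\rho(z)\ll1$ and, by repeated integration by parts, $\kappa^*(z)\ll1$. Summing over $n\le X^2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
Put
\[
\Delta^\sharp=\Delta_w-\Delta_w^*,\qquad \Delta^\flat=\Delta_3-\Delta^\sharp,\qquad \Xi(x)=\int_0^x\Delta^\sharp(y)\,dy .
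\]
The function $\Delta_3-\Delta_w$ is constant on $[X/2,8X]$. So on $[X,3X]$ the function $\Delta^\flat$ differs from $\Delta_w^*$ by a constant, and from $\Delta_3^*$ by $O(1)$. The first claim in \eqref{split1} now follows from Lemma \ref{voronoi}.

With $s=\frac12+it$ we have $\int_0^\infty\Delta_w(x)x^{-s-1}dx=F(t)/s$. The corresponding transforms of $\Delta^\sharp(x)$, $\Xi(x)/x$ and $x(\Delta_w^*)'(x)$ are
\[
\frac{F(t)(1-e^{s^2/X})}{s},\qquad\frac{F(t)(1-e^{s^2/X})}{s(s+1)},\qquad F(t)e^{s^2/X}.
\]
Let $U\ge1$ run over powers of $2$ and write $\mu(U)=\min(1,U^2/X)$. Plancherel's theorem and Mellin inversion give, for $X\le x\le3X$,
\begin{align*}
\int_X^{3X}|\Delta^\sharp|^2&\ll X^2\sum_U\frac{\mu(U)^2\mathcal I(U)}{U^2},&
\int_X^{3X}|\Xi|^2&\ll X^4\sum_U\frac{\mu(U)^2\mathcal I(U)}{U^4},\\
\Xi(x)&\ll X^{3/2}\sum_U\frac{\mu(U)\mathcal I(U)^{1/2}}{U^{3/2}},&
\int_X^{3X}|(\Delta^\flat)'|^2&\ll\sum_Ue^{-U^2/(2X)}\mathcal I(U).
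\end{align*}
By Lemma \ref{lemF}, $\mathcal I(U)\ll X^\eps U$ unless $X^{1/2}\le U\le X$. In that range we use $\mathcal I(U)\ll U^2X^{-7/15+\eps}$ in the first sum and $\mathcal I(U)\ll U^3X^{-1+\eps}$ in the other three. This yields the remaining bounds in \eqref{split1} and \eqref{split2}.
\end{proof}

\section{The proofs of Theorems \ref{main}, \ref{uniform} and \ref{tong}}

Write $y(x)=x+x^{2/3}/L$. For $X\le x\le2X$ and $L\ge2$ we have $y(x)\in[X,3X]$, $y'(x)\asymp1$ and $y''(x)\ll X^{-4/3}$. The next two lemmas follow the evaluation of the main term in \cite[Section 3]{Le}.

\begin{lemma}\label{diag}
Uniformly for $L\ge2$,
\begin{align*}
\frac1X\int_X^{2X}\big(P(y(x))-P(x)\big)^2dx&=\mathcal M(X,L)+O(X^{1/2+\eps}),\\
\int_X^{2X}P(x)^2dx&=\frac{(2X)^{5/3}-X^{5/3}}{10\pi^2}\sum_{n=1}^\infty\frac{d_3(n)^2}{n^{4/3}}+O(X^{3/2+\eps}).
\end{align*}
\end{lemma}

\begin{proof}
We may truncate $P$ at $N=X^{1/2+\eps}$. Put $\lambda(x)=y(x)^{1/3}-x^{1/3}$, so that $\lambda(x)=1/(3L)+O(X^{-1/3})$ and $\lambda'(x)\ll X^{-4/3}$. Then $P(y)-P(x)$ becomes $\Rea\sum_{n\le N}\alpha_n(x)e(3(nx)^{1/3})$, where
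\[
\alpha_n(x)=\frac{d_3(n)}{\pi\sqrt3\,n^{2/3}}\Big(y^{1/3}\rho(ny)e(3n^{1/3}\lambda(x))-x^{1/3}\rho(nx)\Big).
\]
Since $z\rho'(z)\ll1$, we have $|\alpha_n|+X|\alpha_n'|\ll X^{1/3+\eps}n^{-2/3}$. Expand the square and integrate each oscillating term by parts once. These terms contribute
\[
\ll X^{4/3+\eps}\Big(1+\sum_{m<n\le N}\frac{(mn)^{-2/3}}{n^{1/3}-m^{1/3}}\Big)\ll X^{4/3+\eps}N^{1/3}\ll X^{3/2+\eps}
\]
to the integral. What remains is $\frac12\sum_{n\le N}\int_X^{2X}|\alpha_n|^2$. As $\rho(nx)$ and $\rho(ny)$ lie in $[0,1]$ and are $1+O(n^{2/3}X^{-1/3})$,
\[
\frac12|\alpha_n(x)|^2=\frac{d_3(n)^2x^{2/3}}{6\pi^2n^{4/3}}\Big(4\sin^2\Big(\frac{\pi n^{1/3}}L\Big)+O(n^{2/3}X^{-1/3})\Big).
\]
The error terms sum to $O(X^{1/2+\eps})$, and extending the sum to all $n$ costs the same amount. This proves the first formula. The second follows in the same way with $\alpha_n(x)=d_3(n)x^{1/3}\rho(nx)/(\pi\sqrt3\,n^{2/3})$.
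\end{proof}

\begin{lemma}\label{lemseries}
The formula \eqref{series} holds.
\end{lemma}

\begin{proof}
We use the standard estimate (see the proof of Lemma 3.3 in \cite{Le})
\[
\sum_{n\le z}d_3(n)^2=zQ(\log z)+O(z^{11/12}),
\]
where $Q$ has degree $8$ and leading coefficient $a_3/8!$. The function $f(z)=z^{-4/3}\sin^2(\pi z^{1/3}/L)$ satisfies $f(1)\ll L^{-2}$ and
\[
f'(z)\ll z^{-2}L^{-1}\min(1,z^{1/3}/L).
\]
Partial summation and the substitution $z=(Lu)^3$ give
\[
\sum_nd_3(n)^2f(n)=\frac3L\int_{1/L}^\infty(Q+Q')(3\log(Lu))\frac{\sin^2\pi u}{u^2}\,du+O(L^{-5/4}).
\]
Extending the integral down to $0$ changes the right side by $O(L^{-2})$. The extended integral is a polynomial of degree $8$ in $\log L$. Since $\int_0^\infty u^{-2}\sin^2(\pi u)\,du=\pi^2/2$, the leading coefficient of $\mathcal Q$ is
\[
\frac{2(2^{5/3}-1)}{5\pi^2}\cdot3^9\cdot\frac{a_3}{8!}\cdot\frac{\pi^2}2=C_3 .\qedhere
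\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{uniform}]
Let each of $y_1,y_2$ denote either $x$ or $y(x)$. Integration by parts gives
\[
\int_X^{2X}\Delta^\flat(y_1)\Delta^\sharp(y_2)\,dx=\Big[\frac{\Delta^\flat(y_1)\Xi(y_2)}{y_2'}\Big]_X^{2X}-\int_X^{2X}\Xi(y_2)\Big(\frac{\Delta^\flat(y_1)}{y_2'}\Big)'dx .
\]
We have $\Delta^\flat\ll X^{1/2+\eps}$. So by \eqref{split2} and Cauchy--Schwarz,
\begin{equation}\label{cross}
\int_X^{2X}\Delta^\flat(y_1)\Delta^\sharp(y_2)\,dx\ll X^{3/2+\eps}.
\end{equation}
Insert $\Delta_3=\Delta^\flat+\Delta^\sharp$ in $\mathcal V(X,L)$. The cross terms are $O(X^{1/2+\eps})$ by \eqref{cross}, and replacing $\Delta^\flat$ by $P$ in the remaining terms costs $O(X^{1/2+\eps})$. Lemma \ref{diag} then gives
\[
\mathcal V(X,L)=\mathcal M(X,L)+\frac1X\int_X^{2X}\big(\Delta^\sharp(y(x))-\Delta^\sharp(x)\big)^2dx+O(X^{1/2+\eps}).
\]
The middle term is nonnegative, and by \eqref{split1} it is $O(X^{8/15+\eps})$. This proves \eqref{twosided}, and with Lemma \ref{lemseries} it proves Theorem \ref{uniform}.

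If $L\le X^{2/15-\eps}$, then $X^{8/15+\eps}\le X^{2/3}/L$. So Theorem \ref{main} follows from Theorem \ref{uniform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tong}]
By \eqref{split1} and \eqref{cross} with $y_1=y_2=x$,
\[
\int_X^{2X}\Delta_3(x)^2dx=\int_X^{2X}P(x)^2dx+O(X^{23/15+\eps}).
\]
Apply the second formula of Lemma \ref{diag} and sum over dyadic intervals.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} S. Bettin and J. B. Conrey, \emph{Averages of long Dirichlet polynomials}, arXiv:2002.09466.
\bibitem{dFP} A. de Faveri and M. Pandey, \emph{The sixth moment of the Riemann zeta function}, arXiv:2610.01035.
\bibitem{GM} L. Guth and J. Maynard, \emph{New large value estimates for Dirichlet polynomials}, Ann. of Math. (2) 203 (2026), 623--675.
\bibitem{HB} D. R. Heath-Brown, \emph{The twelfth power moment of the Riemann zeta-function}, Quart. J. Math. Oxford (2) 29 (1978), 443--462.
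\bibitem{Iv} A. Ivi\'c, \emph{On the divisor function and the Riemann zeta-function in short intervals}, Ramanujan J. 19 (2009), 207--224.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{Ju} M. Jutila, \emph{On the divisor problem for short intervals}, Ann. Univ. Turku. Ser. A I 186 (1984), 23--30.
\bibitem{KRRR} J. P. Keating, B. Rodgers, E. Roditty-Gershon and Z. Rudnick, \emph{Sums of divisor functions in $\mathbb F_q[t]$ and matrix integrals}, Math. Z. 288 (2018), 167--198.
\bibitem{Le} S. Lester, \emph{On the variance of sums of divisor functions in short intervals}, Proc. Amer. Math. Soc. 144 (2016), 5015--5027; arXiv:1502.01170.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974), 73--82.
\bibitem{Pi} J. Pintz, \emph{A consequence of the classical Lindel\"of Hypothesis for the density of zeros of general Dirichlet series}, arXiv:2611.34587.
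\bibitem{To} K.-C. Tong, \emph{On divisor problems III}, Acta Math. Sinica 6 (1956), 515--541.
\bibitem{Wa} N. Watt, \emph{Kloosterman sums and a mean value for Dirichlet polynomials}, J. Number Theory 53 (1995), 179--210.
\bibitem{Zh} W. Zhai, \emph{A survey on moments of a class of error terms}, Adv. Math. (China) 55 (2026), 481--504; arXiv:2607.17249.
\end{thebibliography}

\end{document}
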